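\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\bf E}}
\renewcommand{\P}{{\bf P}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\rd}{{\rm d}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ve}{{\bf e}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\dist}{{\rm dist}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\bf #1.} }{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\title{Wegner estimate for random magnetic fields\\ with a single length scale or with singular distributions}
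\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the planar magnetic Schr\"odinger operator with an alloy type random field on a single length scale. If the profile functions form a partition of unity, we prove a Wegner estimate at every energy. It is linear in the volume and in the energy window, up to an error that is exponentially small in the volume. The field may change sign if it carries less than one flux quantum per site, and for suitable smooth profiles it may be positive and arbitrarily strong. In particular, the density of states is locally bounded. For the multiscale fields of Erd\H os and Hasler we prove the linear estimate with no error term, no lower bound on the field and no regularity of the distributions, which may be Bernoulli.
\end{abstract}

\section{Introduction}

We study the operator $H=(p-A)^2+V$ in $L^2(\R^2)$, where $p=-i\nabla$, the potential $V$ is deterministic and the magnetic field $B=\nabla\times A$ is random. The simplest stationary model is the alloy type field
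\be\label{alloy}
B_\om(x)=B_0+\sum_{z\in\Z^2}\om_z u(x-z)
\ee
with i.i.d.\ couplings $\om_z$. A Wegner estimate bounds the expected number of eigenvalues in an interval $I$ for the restriction $H_L$ of $H$ to a box of side $L$. The optimal bound is $C|I|L^2$, and it implies that the integrated density of states is locally Lipschitz continuous. For magnetic randomness the eigenvalues are not monotone in the couplings, so the usual proofs do not apply.

The first results concerned stationary random vector potentials \cite{HK,GHK,U1} and lattice fields whose flux cancels on pairs of plaquettes \cite{KNNN}. In these models the flux through a large box fluctuates much less than for \eqref{alloy}.

Erd\H os and Hasler \cite{EH1} removed this constraint. They proved the bound $C|I|L^{C}$ at all energies under three main assumptions: the field has a positive lower bound, the couplings have $C^2$ densities, and there are independent random components on \emph{every} scale $2^{-k}$. Their estimate led to localization at the bottom of the spectrum and at band edges \cite{EH1,EH3}. They also proved a lattice version, with the bound $C|I|L^8$ near the spectral edges \cite{EH2}, and Ueki \cite{U2} extended the method to Gaussian fields. The short scales are needed to resolve the current of an eigenfunction. The field \eqref{alloy} is therefore not covered, and to our knowledge no Wegner estimate throughout the spectrum was known for it.

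In this paper we prove such an estimate for a class of fields \eqref{alloy}, with the optimal powers of $|I|$ and $L$. The class includes the continuum random flux model, in which the field is constant on unit squares with i.i.d.\ values uniform in $[-\pi,\pi]$. It also includes positive fields of any strength. Our second result concerns the model of \cite{EH1} itself. If the short scales are kept, then the optimal bound holds without the other two assumptions.

\section{Definition of the random magnetic fields}

We write $D(x,r)$ for an open disc and $v^\perp=(-v_2,v_1)$, and we identify $\R^2$ with $\C$ when convenient. All fields are bounded and all vector potentials are locally bounded. We set $\Pi=p-A$. For $L\in\N$, let $H_L$ be the operator $\Pi^2+V$ on $\Lambda=[-L/2,L/2]^2$ with Dirichlet boundary conditions. The first model has a single scale.

\medskip\noindent
{\bf (S)} $V=0$ and $B_\om$ is given by \eqref{alloy} with $B_0\in\R$. The profile $u\ge0$ is bounded, is supported in a disc $D(0,\ell_u)$, and has $\int u>0$. The $\om_z$ are i.i.d.\ with a bounded, compactly supported density $v$. One of the following conditions holds for all configurations with values in $\supp v$:
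\begin{itemize}
\item[(a)] $|B_\om|\le\Phi$ for a constant $\Phi<2\pi$;
\item[(b)] $B_\om\ge b_0$ for a constant $b_0>0$, and $u$ is smooth with convex superlevel sets.
\end{itemize}

We call an energy $E$ \emph{admissible} if there is $\om_*\in\supp v$ such that the configuration $\om_z\equiv\om_*$ produces a constant field $b\neq0$ and $E$ is not one of the Landau levels $(2n+1)|b|$, $n\ge0$. Put $u_z=u(\cdot-z)$. If
\be\label{pou}
\sum_{z\in\Z^2}u_z=1,
\ee
then \emph{every} energy is admissible, because $\supp v$ is uncountable. The indicator function of the unit square satisfies \eqref{pou}. Its convolution with a log-concave mollifier satisfies both \eqref{pou} and the condition on $u$ in (b). For a general profile, if $B_0\ne0$ and $0\in\supp v$, then all energies other than the Landau levels of $B_0$ are admissible.

The second model has infinitely many scales.

\medskip\noindent
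{\bf (M)} $V$ and $B_{\rm det}$ are bounded, $0<\mu\le1$, and
$$
B_\om(x)=B_{\rm det}(x)+\mu\sum_{k=0}^\infty\ \sum_{z\in(2^{-k}\Z)^2}\om_z^{(k)}u\big(2^k(x-z)\big).
$$
The profile $u$ is bounded and compactly supported, with $\int u>0$. The couplings are independent, and for some $\rho,v_0>0$,
\be\label{var}
|\om^{(k)}_z|\le\sigma_k:=e^{-\rho k},\qquad {\rm Var}\,\om_z^{(k)}\ge v_0\sigma_k^2 .
\ee

The densities in \cite{EH1} are bounded by $C/\sigma_k$, which implies the variance bound. Thus (M) contains the model of \cite{EH1}. It also allows $\om_z^{(k)}=\pm\sigma_k$.

\section{Main results}

Let $\chi_I$ denote the characteristic function of a closed interval $I$.

\begin{theorem}\label{thm:S}
Assume {\bf (S)} and let $I_0$ be a compact interval of admissible energies; under \eqref{pou} it can be any compact interval. Then there are $C,c>0$ such that for all $I\subset I_0$ and all $L\in\N$,
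$$
\E\,\Tr\chi_I(H_L)\le C|I|L^2+Ce^{-cL^2}.
$$
\end{theorem}

The bound thus has the optimal form for all $|I|\ge e^{-cL^2}$. Multiscale analysis only uses intervals of length $e^{-L^\Theta}$ with $\Theta<1$. The next theorem contains the Wegner estimate of \cite[Theorem 3.1]{EH1}, whose right hand side is $C\mu^{-2}|I|L^C$.

\begin{theorem}\label{thm:M}
Assume {\bf (M)} and let $I_0$ be any compact interval. There is a constant $C$, independent of $\mu$, such that for all $I\subset I_0$ and all $L\in\N$,
$$
\E\,\Tr\chi_I(H_L)\le C\mu^{-C}|I|L^2 .
$$
If $B_\om\ge b_0>0$ almost surely, then the right hand side can be replaced by $C\mu^{-1}|I|L^2$, with $C$ depending also on $b_0$.
\end{theorem}

For a $\Z^2$-stationary model, the integrated density of states
$$
N(E)=\lim_{L\to\infty}L^{-2}\,\E\,\Tr\chi_{(-\infty,E]}(H_L)
$$
exists by Dirichlet bracketing. Letting $L\to\infty$ in the theorems gives the following.

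\begin{corollary}
Under {\bf (S)}, $N$ is locally Lipschitz continuous on the set of admissible energies, hence on $\R$ if \eqref{pou} holds. For a $\Z^2$-stationary model satisfying {\bf (M)}, it is locally Lipschitz continuous on $\R$.
\end{corollary}

\noindent{\it Remark.} Theorem \ref{thm:M} would be false with finitely many scales, since finitely many Bernoulli variables produce atoms. In Theorem \ref{thm:S} we do not know whether the error term is necessary. We also do not cover nonconstant periodic backgrounds, or fields that change sign and exceed $2\pi$. For point fluxes, which (S) excludes, Landau levels can persist as infinitely degenerate eigenvalues \cite{MN}.

\medskip
Section \ref{sec:ideas} describes the ideas. Section \ref{sec:wegner} derives Theorem \ref{thm:S} from two propositions. These are proved in Section \ref{sec:prop}, using a key lemma whose proof occupies Section \ref{sec:key}. Theorem \ref{thm:M} is proved in Section \ref{sec:M}, and the regularity facts we need are in the Appendix. The constants $C,c>0$ may depend on the model and on $I_0$, but not on $L$, $I$, $\om$ or $\mu$.

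\section{Main ideas of the proofs}\label{sec:ideas}

As in \cite{EH1}, we replace monotonicity by a lower bound on the gradient of an eigenvalue with respect to the couplings. The current $j={\rm Re}\,\bar\psi\,\Pi\psi$ of an eigenfunction is divergence free, so $j=\nabla^\perp m$. Moving flux from a site $z'$ to a site $z$ changes the eigenvalue at the rate $2\int(u_z-u_{z'})m$. With a single scale it is not enough to know that $j\neq0$, since $m$ may oscillate on a scale much shorter than the lattice spacing.

We therefore test the eigenfunction where it \emph{decays quickly}. There it splits into a nearly holomorphic part $f$ and a nearly antiholomorphic part $g$, as in the construction of exponentially growing solutions for planar inverse problems \cite{Bu}. To leading order, $m$ is proportional to $|f|^2-|g|^2$. The magnetic field rules out one of the two parts, by the mechanism of Aharonov and Casher \cite{AC}. In case (a) the other part cannot vanish on a whole lattice, because there is less than one flux quantum per site. A similar comparison between flux and zeros appears in \cite{MN}. In case (b) we expand beyond the leading order instead.

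Fast decay is forced by a large disc on which the field is almost constant, provided that the energy is not a Landau level of that field. Such a disc exists within distance $R$ of a given point, except with probability $Ce^{-cR^2}$. Reaching it costs only a factor $e^{-CR^{3/2}}$, so the sum over $R$ converges. The idea of letting the randomness improve a unique continuation estimate occurs, in a different form, in \cite{DS}.

The integration by parts of \cite{EH1} is replaced by a count of level crossings. It rests on the classical orthogonality relation for eigenvectors of a self-adjoint operator pencil.

For Theorem \ref{thm:M} we use a Bernoulli decomposition, as in \cite{AGKW}. We then combine signs from all scales into one absolutely continuous variable, which moves flux between two nearby points. That infinitely many small Bernoulli terms can have a smoothing effect is known for random potentials of long range \cite{Bo,Ch}.

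\section{Proof of the Wegner estimate on a single scale}\label{sec:wegner}

We begin with three facts that apply to both models. First, let $H'_L$ be the operator with $\Pi'=\Pi-a$. Comparing the quadratic forms gives, for $\psi$ and $\psi'$ in the respective domains,
\be\label{two}
\langle H_L\psi,\psi'\rangle-\langle\psi,H'_L\psi'\rangle=\int a\cdot\big(\bar\psi\,\Pi'\psi'+\overline{\Pi\psi}\,\psi'\big).
\ee

Second, let $w\ge0$ be continuous on $\Lambda$. We call $y\in\Lambda$ a \emph{peak} of $w$ if $w(x)\le e^{|x-y|}w(y)$ for all $x\in\Lambda$; compare the dominating sites of \cite{RV}. For each $x$, a maximizer $y$ of $w(y)e^{-|x-y|}$ is a peak, and $w(x)\le e^{-|x-y|}w(y)$. Hence, for any tiling by squares $Q$ of side at most one,
\be\label{peak}
\int_\Lambda w^2\le C\sum_Q\sup\{w(y)^2:\ y\in Q\mbox{ is a peak of }w\},
\ee
with $\sup\emptyset=0$.

Third, we remove the boundary by reflection. For $x\in\R^2$, let $\hat x\in\Lambda$ be the point equivalent to $x$ under repeated reflections in the sides of $\Lambda$. The map $x\mapsto\hat x$ does not increase distances. We extend functions from $\Lambda$ by
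$$
V(x)=V(\hat x),\qquad B(x)=\pm B(\hat x),\qquad \psi(x)=\pm\psi(\hat x),
$$
where the sign is the parity of the number of reflections. An eigenfunction of $H_L$ then becomes a bounded continuous solution on $\R^2$; see the Appendix. We always use these extensions.

\medskip
From now until the end of Section \ref{sec:key}, we assume (S) and fix an admissible energy $E$, with the corresponding $\om_*$ and $b$. A \emph{bond} is a pair $\beta=(z,\ve)$ with $z\in\Z^2$ and $\ve\in\{\pm\ve_1,\pm\ve_2\}$. Set
$$
D_\beta=D(z,\ell_u+2),\qquad a_\beta(x)=-\ve^\perp\int_0^1u_z(x+t\ve)\,\rd t ,
$$
so that $\nabla\times a_\beta=u_z-u_{z-\ve}$. For an eigenfunction with current $j=\nabla^\perp m$, and for $D_\beta\subset\Lambda$, define the gauge invariant quantity
\be\label{J}
J_\beta(\psi)=-\int a_\beta\cdot j=\int u_z(x)\big(m(x)-m(x-\ve)\big)\rd x .
\ee

\begin{definition}\rm
Let $\theta,R_1,s,R_0,\e_0>0$. A \emph{patch} is a disc of radius $R_1$ on which either $B\ge|b|/2$ throughout or $B\le-|b|/2$ throughout. Let $\cB\subset\R^2$ be the set of points at distance greater than $s$ from the set of centers of patches. For $y\in\Lambda$ and $R>0$, an \emph{anchor} for $(y,R)$ is a point $x_*\in D(y,R)$ with $\dist(x_*,\Lambda^c)\ge R/10$ such that
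\begin{align}
&|B-b|\le\e_0\quad\mbox{on }D(x_*,R_0),\label{A1}\\
&|\cB\cap D(x_*,t)|\le\theta t^2\quad\mbox{for all }t>0.\label{A2}
\end{align}
\end{definition}

The first proposition is deterministic.

\begin{proposition}\label{prop:lower}
There are $\theta$ and $R_1$ such that for every $s$ there are $R_0$ and $\e_0$ with the following property. Suppose that $R\ge100$ and that $(y,R)$ has an anchor. Let $\psi$ be an eigenfunction of $H_L$ with eigenvalue $\lambda$, $|\lambda-E|\le\e_0$, and let $y'\in D(y,1)$ be a peak of $|\psi|$. Then there is a bond with $D_\beta\subset\Lambda\cap D(y,7R)$ and
$$
|J_\beta(\psi)|\ge e^{-4R^{3/2}}|\psi(y')|^2 .
$$
\end{proposition}

\begin{proposition}\label{prop:anchor}
Given $\theta$ and $R_1$, there is $s$ such that the following holds for all $R_0,\e_0$, after enlarging the probability space. For $y\in\Lambda$, an integer $R\le L$ and a set $Z$ of at most two sites, there is an event $\Omega_{y,R,Z}$ on which $(y,R)$ has an anchor, and
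$$
\P(\Omega_{y,R,Z}^c)\le Ce^{-cR^2}.
$$
The variables $(\om_z)_{z\in Z}$ are independent of the pair $\big(\Omega_{y,R,Z},(\om_z)_{z\notin Z}\big)$.
\end{proposition}

We fix the parameters in the order $\theta,R_1,s,R_0,\e_0$, so that both propositions apply. Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $H_L$, and let $(\psi_n)$ be a measurably chosen orthonormal eigenbasis. For $D_\beta\subset\Lambda$ and $0<\e\le1$, put
$$
X_{\beta,\e}=\sum_n\chi_I(\lambda_n)\,|J_\beta(\psi_n)|\;{\bf 1}\Big(|J_\beta(\psi_n)|>\e\|\psi_n\|^2_{L^2(D_\beta)}\Big).
$$

\begin{lemma}\label{lm:cross}
Let $\beta=(z,\ve)$. The expectation of $X_{\beta,\e}$ with respect to $\om_z$ and $\om_{z-\ve}$ is at most $C\e^{-2}|I|$, uniformly in the other couplings.
\end{lemma}

\begin{proof}
Write $(\om_z,\om_{z-\ve})=(t'+t,t'-t)$. Since $v$ is bounded and compactly supported, it suffices to bound the integral of $X_{\beta,\e}$ over a bounded interval of $t$, with $t'$ fixed. We use the gauge $\Pi_t=\Pi-ta_\beta$, where $|A|\le C$ on $D_\beta$.

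The operators $H_t=\Pi_t^2$ form an analytic family of type (B) with compact resolvent. Their eigenvalues and eigenvectors can therefore be arranged in analytic branches \cite[Ch.~VII]{K}. We discard the countably many $t$ at which two nonidentical eigenvalue branches meet. For all other $t$, the compression of $\partial_tH_t$ to the eigenspace of $\lambda_n(t)$ is the scalar $\lambda_n'(t)$. In particular, $\lambda_n'=2J_\beta(\psi_n)$. By the area formula,
$$
\int X_{\beta,\e}\,\rd t=\frac12\int_I M(\lambda)\,\rd\lambda,
$$
where $M(\lambda)$ counts the pairs $(t,n)$ for which $\lambda_n(t)=\lambda$ and the indicator equals one.

Take $M$ such pairs, with parameters $t_k$ and eigenfunctions $\phi_k$, now normalized in $L^2(D_\beta)$. Put $Y_k=a_\beta\cdot\Pi_{t_k}\phi_k$ and
$$
T_{kl}=\langle\phi_k,Y_l\rangle+\langle Y_k,\phi_l\rangle .
$$
If $t_k\ne t_l$, then $T_{kl}=0$ by \eqref{two}. If $t_k=t_l$ and $k\neq l$, then $T_{kl}=-\langle\phi_k,\partial_tH_t\,\phi_l\rangle=0$. Moreover, $|T_{kk}|>2\e$. Thus all $M$ singular values of $T$ exceed $2\e$.

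On $D'=D(z,\ell_u+1)$, Caccioppoli's inequality gives $\|\phi_k\|_{H^1(D')}+\|Y_k\|\le C$. Hence $T=Y^*\iota X+(Y^*\iota X)^*$, where $X:\C^M\to H^1(D')$ and $Y:\C^M\to L^2(D')$ have Hilbert--Schmidt norm at most $C\sqrt M$, and $\iota$ is the embedding of $H^1(D')$ into $L^2(D')$. The singular values satisfy $s_n(X),s_n(Y)\le C\sqrt{M/n}$ and, by Weyl's law, $s_n(\iota)\le Cn^{-1/2}$. It follows that $s_{6n}(T)\le CMn^{-3/2}$. If $M\ge6$, we take $n=\lfloor M/6\rfloor$ and obtain $\e\le CM^{-1/2}$. Therefore $M(\lambda)\le C\e^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:S}]
By compactness of $I_0$, we may assume that $I\subset[E-\e_0,E+\e_0]$. Put $\e_R=e^{-5R^{3/2}}$. In Proposition \ref{prop:lower}, the peak property gives $\|\psi\|^2_{L^2(D_\beta)}\le Ce^{14R}|\psi(y')|^2$. So there is an integer $R_*\ge100$ such that, for $R\ge R_*$, the bond found there satisfies
$$
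|J_\beta(\psi)|>\e_R\max\big\{|\psi(y')|^2,\ \|\psi\|^2_{L^2(D_\beta)}\big\}.
$$
Since $\Tr\chi_I(H_L)\le CL^2$ by \eqref{weyl}, we may assume that $L\ge R_*$.

Let $y$ run over the centers of the $L^2$ unit squares that tile $\Lambda$. Let $R(y)$ be the least integer $R\ge R_*$ for which $(y,R)$ has an anchor. By Proposition \ref{prop:anchor}, all $R(y)$ are at most $L$ outside an event of probability $CL^2e^{-cL^2}$. This event accounts for the error term. Outside it, we apply \eqref{peak} to each $|\psi_n|$ and obtain
$$
\Tr\chi_I(H_L)\le C\sum_y\sum_{R=R_*}^L\ \sum_{\beta:\,D_\beta\subset\Lambda\cap D(y,7R)}\e_R^{-1}\,{\bf 1}(R(y)=R)\,X_{\beta,\e_R}.
$$
For $R>R_*$ and $\beta=(z,\ve)$, the condition $R(y)=R$ implies that $\Omega_{y,R-1,\{z,z-\ve\}}$ fails. We first integrate over $\om_z$ and $\om_{z-\ve}$, using Lemma \ref{lm:cross}. The expectation of the sum is then at most
$$
C|I|L^2\sum_RR^2e^{15R^{3/2}}e^{-c(R-1)^2}\le C|I|L^2 .
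$$
\end{proof}

\section{Proof of Propositions \ref{prop:lower} and \ref{prop:anchor}}\label{sec:prop}

We first construct a weight $\varphi$ centered at a point $x_*$ that satisfies \eqref{A2}. To simplify the formulas, take $x_*=0$. In case (b) we set $\varphi(x)=-|x|^{3/2}$. In case (a) we set $\varphi(x)=-|x|^{3/2}+\varphi_1(x)$, where, in complex notation,
$$
\varphi_1(x)=\frac2\pi\int_\cB\Big(\log\Big|1-\frac xw\Big|+{\rm Re}\,\frac xw\Big)|w|^{-1/2}\,\rd^2w .
$$
Then $\varphi_1(0)=0$, $\Delta\varphi_1=4|x|^{-1/2}{\bf 1}_\cB$, and
$$
|\nabla\varphi_1(x)|\le\frac2\pi|x|^{1/2}\int_{\cB/x}\frac{\rd^2w}{|w|^{3/2}|1-w|}.
$$
The last integrand is integrable over $\R^2$, and the set $\cB/x$ also satisfies \eqref{A2}. We can therefore fix an absolute constant $\theta$ for which $|\nabla\varphi_1|\le\frac12|x|^{1/2}$. With $d=|x-x_*|$, we obtain in both cases
\be\label{weight}
-\tfrac43d^{3/2}\le\varphi\le-\tfrac23d^{3/2},\qquad d^{1/2}\le|\nabla\varphi|\le2d^{1/2},\qquad|\Delta\varphi|\le3d^{-1/2}.
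\ee
In case (a) we also have
\be\label{subh}
\Delta\varphi=\tfrac74d^{-1/2}\quad\mbox{on }\cB .
\ee
Rescaling \eqref{weight} and applying the interior $C^{1,3/4}$ estimate for the Laplacian gives
\be\label{lin}
|\varphi(x+h)-\varphi(x)-\nabla\varphi(x)\cdot h|\le Cd^{-1/4}|h|^{7/4},\qquad|h|\le d/2 .
\ee

The following lemma is proved in Section \ref{sec:key}.

\begin{lemma}\label{lm:key}
There is $R_1$ such that for every $s$ there is $r_0$ with the following property. Let $x_*\in\Lambda$ satisfy \eqref{A2}. Let $\psi$ be an eigenfunction with $|\lambda-E|\le1$, and let $x_0$ maximize $|\psi|e^\varphi$ over $\R^2$. Suppose that $r=|x_0-x_*|$ satisfies $r_0\le r\le30\,\dist(x_*,\Lambda^c)$. Then there is a bond with $D_\beta\subset\Lambda\cap D(\hat x_0,r)$ and
$$
|J_\beta(\psi)|\ge e^{-r}|\psi(x_0)|^2 .
$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $x_*$ be the anchor, and define $x_0$ and $r$ as in Lemma \ref{lm:key}. By maximality and the peak property,
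\be\label{compare}
e^{\varphi(y')-\varphi(x_0)}|\psi(y')|\le|\psi(x_0)|\le e^{|x_0-y'|}|\psi(y')| .
\ee
Thus $\frac23r^{3/2}\le\frac43(R+1)^{3/2}+r+R+1$. For $R\ge100$ this gives $r\le3R\le30\,\dist(x_*,\Lambda^c)$.

We claim that $r\ge r_0$ if $R_0$ is large and $\e_0$ is small. Otherwise there is a sequence of examples with $R_0\to\infty$, $\e_0\to0$ and $r<r_0$. Translate $x_*$ to the origin and normalize $|\psi(x_0)|=1$. Then $|\psi(x)|\le e^{2|x|^{3/2}}$. By \eqref{A1} and Lemma \ref{lm:reg}, in the gauge $A=(0,\int_0^{x_1}B)$ a subsequence converges locally uniformly. The limit solves $\Pi^2\psi=E\psi$ with the constant field $b$, obeys the same bound, and is nonzero at some point.

Pass to the symmetric gauge centered at that point and average over rotations about it. The result is a nonzero regular radial solution. As a function of the radius $t$, it is a multiple of
$$
e^{-|b|t^2/4}\,{}_1F_1\Big(\frac12-\frac{E}{2|b|};1;\frac{|b|t^2}2\Big).
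$$
We have ${}_1F_1(\alpha;1;\xi)\sim e^\xi\xi^{\alpha-1}/\Gamma(\alpha)$ as $\xi\to\infty$, unless $-\alpha\in\{0,1,2,\dots\}$. Since $E$ is not a Landau level, the solution grows like $e^{|b|t^2/4}$ times a power of $t$. This contradicts the bound and proves the claim.

Lemma \ref{lm:key} now applies. The bond it provides has $D_\beta\subset D(y,R+2r)\subset D(y,7R)$. By \eqref{compare} and \eqref{weight},
$$
|J_\beta(\psi)|\ge e^{-3R-\frac83(R+1)^{3/2}}|\psi(y')|^2\ge e^{-4R^{3/2}}|\psi(y')|^2 .
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:anchor}]
We may assume that $R$ is large, since otherwise the empty event will do. Choose $\delta_1>0$ such that $|B_\om(x)-b|\le|b|/2$ whenever $|\om_z-\om_*|\le\delta_1$ for all sites $z\in D(x,\ell_u)$. Choose $\delta_0\le\delta_1$ in the same way, with $\e_0$ in place of $|b|/2$. Let $q=\P(|\om_z-\om_*|\le\delta_0)>0$.

We generate $\om$ as follows. Each site is marked independently with probability $q/2$. At a marked site, $\om_z$ has density $v$ conditioned on $|\om_z-\om_*|\le\delta_0$. At an unmarked site, $\om_z=\om'_z$. Here the $\om'_z$ are i.i.d., independent of the marks, with density
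$$
v'=(1-q/2)^{-1}\big(v-\tfrac12v{\bf 1}_{[\om_*-\delta_0,\om_*+\delta_0]}\big)\ge v/2 .
$$
This produces the correct law. We use only the marks and the values $\om'_z$ outside $Z$.

Divide $\Lambda$ into equal squares of side between $s/4$ and $s/2$. Call a square good if it contains a disc of radius $R_1+\ell_u$ that avoids $Z$ and all of whose sites satisfy $|\om'_z-\om_*|\le\delta_1$. A good square contains a patch, whatever the marks are. Hence $\cB\subset\cB':=\{x:\hat x\in W\}$, where $W$ is the union of the squares that are not good.

The squares are good independently. Since $v'\ge v/2$, the probability of being good tends to one as $s\to\infty$, uniformly in $\e_0$ and $Z$. Given $\theta'>0$, Hoeffding's inequality therefore allows us to fix $s$ such that
$$
|W\cap D(y,t)|\le\theta't^2\qquad\mbox{for all integers }t\in[R,2L],
$$
except with probability $Ce^{-cR^2}$. Each point of $\Lambda$ has at most $C(1+t^2/L^2)$ reflected images in $D(y,t)$. Thus $|\cB'\cap D(y,t)|\le C\theta't^2$ for all $t\ge R$, with an absolute constant $C$.

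If $\theta'/\theta$ is small, every $x\in D(y,R)$ satisfies $|\cB'\cap D(x,t)|\le\theta t^2$ for $t\ge R$. By the Hardy--Littlewood maximal inequality, the same holds for all $t\le R$ outside a set of $x$ of area $C\theta'R^2/\theta$. On the other hand, the points of $D(y,R)$ at distance at least $R/10$ from $\Lambda^c$ contain a square of side $3R/10$. So, for small $\theta'$, a set of area at least $R^2/20$ satisfies all conditions for an anchor except possibly \eqref{A1}.

In this set we choose $cR^2$ points whose discs of radius $R_0+\ell_u$ are disjoint and avoid $Z$. The choice depends only on $\om'$. Except with probability $e^{-cR^2}$, all sites in one of these discs are marked. Its center is then an anchor.
\end{proof}

\section{Proof of Lemma \ref{lm:key}}\label{sec:key}

Let $\Pi_\pm=\Pi_1\pm i\Pi_2$, so that $\Pi_\pm\Pi_\mp=\Pi^2\pm B$. The operator $\Pi_+$ commutes with multiplication by holomorphic functions, and $\Pi_-$ with multiplication by antiholomorphic ones. For a solution of $\Pi^2\psi=\lambda\psi$, put $F=\Pi_-\psi$ and $G=\Pi_+\psi$. Then
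\be\label{FG}
\Pi_+F=(\lambda+B)\psi,\qquad\Pi_-G=(\lambda-B)\psi .
\ee
The product $\bar GF$ is the magnetic analogue of the Hopf differential. The vector potential cancels in its derivative:
\be\label{hopf}
\bar\partial(\bar GF)=\tfrac i2\big[(\lambda+B)\bar G\psi-(\lambda-B)\bar\psi F\big].
\ee

\begin{lemma}\label{lm:limit}
Consider a sequence of solutions $\psi$ with uniformly bounded $B$ and $\lambda$, in gauges with $|A(x)|\le C|x|$. Suppose that $|\psi(x)|\le2e^{\kappa\nu\cdot x}$ on discs that exhaust $\R^2$, where $|\nu|=1$ and $\kappa\to\infty$. Then, along a subsequence, $B\to B_\infty$ weak-$*$ and, locally uniformly,
$$
\kappa^{-1}e^{-\kappa\bar\nu x}F\to f,\qquad\kappa^{-1}e^{-\kappa\nu\bar x}G\to g .
$$
The functions $f$ and $g$ are bounded and have the following properties.
\begin{itemize}
\item[(i)] If $f\not\equiv0$, then its zeros are isolated and $\Delta\log|f|=-B_\infty+2\pi\sum\delta_w$, where the sum runs over the zeros with multiplicity. The same holds for $g$, with $B_\infty$ in place of $-B_\infty$.
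\item[(ii)] If $\ve$ is a unit vector with $\ve\cdot\nu\ge1/2$ along the sequence, then, locally uniformly,
$$
e^{-2\kappa\nu\cdot x}\big(m(x)-m(x-\ve)\big)\to\tfrac18\big(|f(x)|^2-|g(x)|^2\big).
$$
\end{itemize}
\end{lemma}

\begin{proof}
Lemma \ref{lm:reg} on the scale $1/\kappa$ gives $|\Pi\psi|\le C\kappa e^{\kappa\nu\cdot x}$, so the two sequences are bounded. By \eqref{FG}, their images under $\Pi_+$ and $\Pi_-$, respectively, are $O(1/\kappa)$. They are therefore bounded in $W^{1,4}_{\rm loc}$, and a subsequence converges locally uniformly. We may assume that $A$ converges weak-$*$ on compact sets. In the limit, $\Pi_+f=0=\Pi_-g$. Locally, choose $\phi$ with $\Delta\phi=B_\infty$. In the gauge $\nabla^\perp\phi$, the function $e^\phi f$ is holomorphic and $e^{-\phi}g$ is antiholomorphic. This proves (i).

For (ii), note that
$$
\nu\cdot\Pi\psi=\tfrac12(\nu F+\bar\nu G),\qquad\nu^\perp\cdot\Pi\psi=\tfrac i2(\nu F-\bar\nu G).
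$$
Integrate $\nu\cdot\nabla\psi=i\nu\cdot\Pi\psi+i(\nu\cdot A)\psi$ from $x-\nu$ to $x$. By equicontinuity of the two sequences,
$$
\psi=\frac{i}{2\kappa}(\nu F+\bar\nu G)+o(e^{\kappa\nu\cdot x}).
$$
When we insert this into $j={\rm Re}\,\bar\psi\Pi\psi=\nabla^\perp m$, the mixed terms cancel, and we find
$$
\nabla m=\frac\kappa4e^{2\kappa\nu\cdot x}\big[(|f|^2-|g|^2)\nu+o(1)\big].
$$
Integration from $x-\ve$ to $x$ gives (ii).
\end{proof}

\begin{lemma}\label{lm:quadrant}
No locally integrable function on a quadrant is bounded above and satisfies $\Delta w\ge c>0$.
\end{lemma}

\begin{proof}
By the Riesz decomposition, the Green potential of $\Delta w$ would be finite at some point. But the Green function of $\{x_1,x_2>0\}$ with a fixed pole is comparable to $x_1x_2|x|^{-4}$ at infinity, and this is not integrable.
\end{proof}

We prove Lemma \ref{lm:key} by contradiction. If it fails, then for every $n$ there is a counterexample with $R_1=n$, with some $s$, and with $r\ge n^4(1+s)^4$. We suppress the index $n$. Note that $L\to\infty$. We translate $x_0$ to the origin and normalize $|\psi(0)|=1$. After subtracting a constant from $\varphi$, we have $\varphi(0)=0$ and
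\be\label{major}
|\psi|\le e^{-\varphi}\quad\mbox{on }\R^2 .
\ee
Write $-\nabla\varphi(0)=\kappa\nu$ with $|\nu|=1$. Then $r^{1/2}\le\kappa\le2r^{1/2}$, and \eqref{lin} gives, for large $n$,
\be\label{exp}
|\psi(x)|\le2e^{\kappa\nu\cdot x},\qquad|x|\le10\,r^{1/8}.
\ee

\begin{proof}[Proof of Lemma \ref{lm:key} in case (a)]
The reflections preserve $|\psi|$ and $\cB$. Applying one of them to $x_0$, $x_*$ and $\varphi$, we may assume that $x_0\in\Lambda$. Along a subsequence, a fixed coordinate vector $\ve\in\{\pm\ve_1,\pm\ve_2\}$ satisfies $\ve\cdot\nu\ge1/2$. Let $f$ and $g$ be the limits from Lemma \ref{lm:limit}. Equality holds in \eqref{major} at the origin, so $|\Pi\psi(0)|\ge|\nabla|\psi|(0)|=\kappa$. Hence
\be\label{nontriv}
|f(0)|^2+|g(0)|^2\ge2 .
\ee

{\it Step 1: $fg\equiv0$.} Put $w=\kappa^{-2}e^{2\varphi}|\bar GF|$. By \eqref{major}, Lemma \ref{lm:reg} and \eqref{hopf},
\be\label{wbound}
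w\le C,\qquad|\bar\partial(\bar GF)|\le C\kappa e^{-2\varphi}\qquad\mbox{on }D(0,r/4).
\ee
Moreover, $w\to0$ along any sequence of centers of patches in $D(0,r/4)$. Indeed, by \eqref{major} and \eqref{lin}, Lemma \ref{lm:limit} applies to $e^{\varphi(x')}\psi(x'+\cdot)$ for such centers $x'$. Since $R_1\to\infty$, the limiting field is everywhere at least $|b|/2$ or everywhere at most $-|b|/2$. By (i) and Lemma \ref{lm:quadrant}, one of the two limit functions vanishes identically.

Let $\ell=r^{1/4}$ and fix $T>1$. On the disc $|\xi|<T$, write $\varphi(\ell\xi)={\rm Re}\,\Theta(\xi)+\varphi_0(\xi)$, where $\Theta$ is holomorphic and $\varphi_0$ vanishes on the boundary. By \eqref{weight}, $|\Delta\varphi_0|\le C$, so $\varphi_0$ is bounded in $C^1$. The function
$$
h(\xi)=\kappa^{-2}e^{2\Theta(\xi)}(\bar GF)(\ell\xi)
$$
satisfies $|h|e^{2\varphi_0}=w(\ell\,\cdot)$. By \eqref{wbound}, it is bounded and $|\bar\partial h|\le C_T\ell/\kappa\to0$. Along a subsequence, $h\to h_\infty$ and $\varphi_0\to\varphi_\infty$ locally uniformly, with $h_\infty$ holomorphic. Thus $w(\ell\,\cdot)\to w_\infty=|h_\infty|e^{2\varphi_\infty}$, and $w_\infty\le C$ with $C$ independent of $T$.

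Every compact subset of $\{w_\infty>0\}$ is eventually contained in $\cB/\ell$. Otherwise, since $s/\ell\to0$, rescaled centers of patches would accumulate at a point where $w_\infty>0$. By \eqref{subh}, it follows that $\Delta\varphi_\infty\ge1$ on $\{w_\infty>0\}$. Hence $\log w_\infty-|\xi|^2/2$ is subharmonic on the disc, or identically $-\infty$. The maximum principle gives $w_\infty(0)\le Ce^{-T^2/2}$.

For fixed $x$, \eqref{lin} shows that $|f(x)g(x)|=\lim w(x)=w_\infty(0)$. Since $T$ is arbitrary, $fg\equiv0$.

\smallskip
{\it Step 2: counting zeros.} By (i), Step 1 and \eqref{nontriv}, exactly one of $f$ and $g$ vanishes identically. Suppose that it is $g$; the other case is the same.

After our translation, the sites are the points $\zeta+z$, with $z\in\Z^2$ and $\zeta\in[0,1)^2$. Along a subsequence, $\zeta\to\zeta_\infty$, and the probability measures proportional to $u(x)e^{2\kappa\nu\cdot x}\rd x$ converge weakly to a probability measure $\varsigma$. Since $x_0\in\Lambda$ and $L,r\to\infty$, we may also assume that there is a quadrant $S$ with the following property. For each $z\in S\cap\Z^2$, the bond $\beta=(\zeta+z,\ve)$ eventually satisfies $D_\beta\subset\Lambda\cap D(0,r)$.

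For these bonds, $|J_\beta(\psi)|<e^{-r}\le e^{-\kappa^2/4}$, whereas $\int u_{\zeta+z}e^{2\kappa\nu\cdot x}\ge e^{-C_z\kappa}$. By \eqref{J} and (ii),
$$
\int|f(\zeta_\infty+z+x)|^2\,\varsigma(\rd x)=0,\qquad z\in S\cap\Z^2 .
$$
Thus $f$ vanishes on a translate of $S\cap\Z^2$. The convolution of $\log|f|$ with the indicator function of the unit square is bounded above. By (i), its Laplacian is at least $2\pi-\Phi>0$ on a quadrant. This contradicts Lemma \ref{lm:quadrant}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:key} in case (b)]
The weight is now radial, so $\nu=(x_0-x_*)/r$. Also $x_0\in\Lambda$, since $|\hat x-x_*|<|x-x_*|$ for $x\notin\Lambda$. Put $\ell=r^{1/8}$. We use the identity
\be\label{comm}
\|\Pi_-w\|^2-\|\Pi_+w\|^2=2\int B|w|^2
\ee
for compactly supported $w\in H^1$.

\smallskip
{\it Step 1: $D(0,\ell)\subset\Lambda$ for large $n$.} Otherwise, in suitable coordinates, a side of $\Lambda$ lies on the line $x_1=d\in[0,\ell]$, with outer normal $\ve_1$. Since $r\le30\,\dist(x_*,\Lambda^c)$, we have $\nu_1\ge1/40$. The symmetry of $|\psi|$ about this line and \eqref{exp} give
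\be\label{refl}
|\psi(x)|\le2e^{\kappa\nu\cdot x-\kappa(x_1-d)/20},\qquad x_1\ge d,\quad|x|\le8\ell .
\ee
Let $\Theta=-\kappa\nu\cdot x+M\big(2(x_1+2\ell)^2-x_2^2\big)$, so that $\Delta\Theta=2M$. The conjugated operator $e^\Theta\Pi_\pm e^{-\Theta}$ is the operator $\Pi_\pm$ for the field $B\mp2M$. We apply \eqref{comm} to each factor of $\Pi_+\Pi_-=\Pi^2+B$. If $M$ is a large constant, this yields the Carleman estimate
$$
\|e^\Theta w\|\le\|e^\Theta(\Pi^2-\lambda)w\| .
$$
Take $w=\chi\psi$, where $\chi$ equals one on $[-2\ell,2\ell]\times[-6\ell,6\ell]$, vanishes at distance one from this rectangle, and has bounded derivatives.

On the support of $\nabla\chi$ we have $e^\Theta(|\psi|+|\Pi\psi|)\le C\kappa$. On the right edge this follows from \eqref{refl} and Lemma \ref{lm:reg}, since $\kappa\ell\gg\ell^2$. On the other edges we use \eqref{exp} instead, together with $\Theta+\kappa\nu\cdot x\le2M$. On the other hand, $|\psi|\ge1/2$ and $\Theta\ge8M\ell^2-1$ on $D(0,c/\kappa)$. Hence $e^{8M\ell^2}\le C\kappa^2\ell$, which is false for large $r$.

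\smallskip
{\it Step 2: uniform smoothness.} Rotate the coordinates so that $\nu=\ve_1$. On $D(0,\ell)$ we have $B\ge b_0$, and all derivatives of $B$ are uniformly bounded. Put $G_k=\Pi_+^k\psi$. Interior estimates on the scale $1/\kappa$ give $|G_k|\le C_k\kappa^ke^{\kappa x_1}$ on $D(0,\ell/2)$. By \eqref{FG} and induction, $\Pi_-G_{k+1}$ is a combination of $G_0,\dots,G_k$ with uniformly smooth coefficients.

Let $\gamma=\sqrt{b_0}$ and
$$
w_k=\big(e^{-\gamma|x|}-e^{-\gamma\ell/2}\big)_+\,e^{-\kappa\bar x}G_k .
$$
By \eqref{comm},
$$
\sqrt2\gamma\|w_{k+1}\|\le\|\Pi_-w_{k+1}\|\le\gamma\|w_{k+1}\|+C_k\sum_{l\le k}\|w_l\|+C_k\ell\kappa^{k+1}e^{-\gamma\ell/2}.
$$
Since $\|w_0\|\le C$, we get $\|w_k\|\le C_k$ for all $k$. Therefore, with $h=e^{-\kappa x}\psi$, every $\Pi_+^kh$ is bounded in $L^2_{\rm loc}$. The operator $\Pi_+$ is elliptic, so in the Poincar\'e gauge $h$ is bounded in $C^\infty_{\rm loc}$. The equation for $\psi$ reads
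\be\label{heq}
\Pi_+h=\frac{i}{2\kappa}\big[(\lambda-B)h-\Pi_-\Pi_+h\big].
\ee
Along a subsequence, $h$ converges in $C^\infty_{\rm loc}$ to a solution of $\Pi_+h_\infty=0$ with $|h_\infty(0)|=1$. Its zeros in the closure of $D=D(0,\ell_u+3)$ have order at most some $N<\infty$. For large $n$, it follows that
\be\label{hstar}
h_*:=\sum_{k=0}^N\kappa^{-k}|\nabla^kh|\ge c\kappa^{-N}\qquad\mbox{on }D .
\ee
From here on, the constants may depend on the subsequence.

\smallskip
{\it Step 3: the sign of $J_\beta$.} By \eqref{hstar}, errors of order $\kappa^{-N-1}$ can be absorbed into $h_*/\kappa$. Iterating \eqref{heq} $N+1$ times thus gives $|\Pi_+h|\le Ch_*/\kappa$ on $D$. Taylor's formula gives $h_*(x')\le C(1+\kappa|x-x'|)^{N+1}h_*(x)$ there. A direct computation shows that
$$
\big|\nabla\big(m-\tfrac12|\psi|^2\big)\big|=|\psi||G|\le C\kappa^{-1}e^{2\kappa x_1}h_*^2 .
$$
Let $z$ be a site nearest to the origin, and let $\beta=(z,\ve)$ be a bond with $\ve\cdot\nu\ge1/2$. Integrating from $x-\ve$ to $x$, we obtain on $\supp u_z$
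\be\label{msign}
m(x)-m(x-\ve)=\tfrac12e^{2\kappa x_1}\big(|h(x)|^2+O(\kappa^{-2})h_*(x)^2\big).
\ee
Choose a disc $D_0$ of fixed radius on which $u_z\ge c$. For $x\in\supp u_z$ and $y\in D_0$, put $x_y=x+(y-x)/\kappa$. Convexity of the superlevel sets gives $u_z(x_y)\ge cu_z(x)$. Taylor's formula, \eqref{hstar} and the equivalence of norms on polynomials of degree at most $N$ give
$$
h_*(x)^2\le C\int_{D_0}|h(x_y)|^2\,\rd y .
$$
We multiply by $u_z(x)e^{2\kappa x_1}$, integrate, and substitute $x_y$ for $x$. This shows that
$$
\int u_ze^{2\kappa x_1}h_*^2\le C\int u_ze^{2\kappa x_1}|h|^2 .
$$
Together with \eqref{J}, \eqref{msign} and \eqref{hstar}, it yields
$$
J_\beta(\psi)\ge c\int u_ze^{2\kappa x_1}h_*^2\ge c\kappa^{-2N}e^{-C\kappa}>e^{-r}
$$
for large $n$. Since $D_\beta\subset D(0,\ell)\subset\Lambda$, this is a contradiction.
\end{proof}

\section{Proof of the Wegner estimate for singular distributions}\label{sec:M}

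We now assume (M). For an index $\alpha=(k,z)$, put $u_\alpha=u(2^k(\cdot-z))$, and let $q_k=\sigma_k4^{-k}\int u$. Take two independent copies of $\om_\alpha$. Let $\bar\om_\alpha$ be their average and $w_\alpha$ half their distance. We may then realize the couplings as
$$
\om_\alpha=\bar\om_\alpha+\tau_\alpha w_\alpha
$$
with independent fair signs $\tau_\alpha$. We call $\alpha$ \emph{active} if $w_\alpha\ge c_0\sigma_k$, where $c_0=\sqrt{v_0}/2$. Since $\E w_\alpha^2\ge v_0\sigma_k^2/2$, this has probability at least $v_0/4$. The \emph{flux} $w_\alpha\int u_\alpha$ of an active index lies in $[c_0q_k,q_k]$. Let $\cF_K$ be the $\sigma$-algebra generated by all variables on the scales $k\le K$.

Fix $x\in\R^2$, a unit vector $\ve$ and $\delta>0$. A \emph{dipole of strength} $t$ is a real vector field $a$, supported in $D(x,2\delta)$, such that $|a|\le1$ and
\be\label{dipole}
\Big|\int a\cdot Y-t\delta\,\ve\cdot Y(x)\Big|\le C_1|t|\,\delta^{3/2}\|Y\|_{C^{1/2}(D(x,2\delta))}
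\ee
for all vector fields $Y$.

\begin{proposition}\label{prop:cantor}
There are $C_1$ and $\delta_*>0$ such that the following holds for $\delta\le\delta_*$ and $2^{-K}\le\delta^6$. Let $Z\ge0$ be a bounded measurable function on the configurations with $|\om_\alpha|\le\sigma_k$. Suppose that
\be\label{hyp}
|t|\sqrt{Z(\om)Z(\om')}\le\gamma
\ee
whenever $B_{\om'}-B_\om=\mu\nabla\times a$ for a dipole $a$ of strength $t$. Then $\E[Z\,|\,\cF_K]\le C\gamma/q_K$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:M}]
Let $P(x,y)$ be the kernel of $P=\chi_I(H_L)$, and put $w(x)=P(x,x)^{1/2}$. Then $\Tr P=\int w^2$. Every unit vector $\psi\in{\rm Ran}\,P$ satisfies $|\psi|+|H_L\psi|\le Cw$.

Let $y$ be a peak of $w$ with $w(y)>0$. The unit vector $\psi_y=P(\cdot,y)/w(y)$ satisfies $\psi_y(y)=w(y)$. By reflection and Lemma \ref{lm:reg}, there is a constant $r_1\le1/4$ such that $|\psi_y|\ge w(y)/2$ on $D(y,3r_1)$. This disc lies in $\Lambda$, since $\psi_y$ vanishes on $\partial\Lambda$. On it, the velocity $j/|\psi_y|^2$ has $C^{1/2}$ norm at most $C$.

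For $D(x,2r_1)\subset\Lambda$ and $0<\e\le1$, let $Z_{x,\ve,\e}$ be the supremum of $|\psi(x)|^2$ over all $\psi\in{\rm Ran}\,P$ such that
\be\label{cone}
\|\psi\|\le1,\qquad\sup_{D(x,2r_1)}\big(|\psi|+|H_L\psi|\big)\le C_2|\psi(x)|,\qquad\ve\cdot j(x)\ge\e|\psi(x)|^2 .
\ee
Here $C_2$ is chosen so large that $\psi_y$ satisfies the second condition for all $x\in D(y,r_1)$. For all other $x$ we put $Z_{x,\ve,\e}=0$. This function of $\om$ is bounded by \eqref{weyl}. It is upper semicontinuous in the product topology, by norm resolvent continuity and Lemma \ref{lm:reg}.

We check \eqref{hyp} with $\delta=c\e^2$ for a small constant $c$. Choose $|A|\le C$ near $x$, and let $A'=A+\mu a$. Suppose that $\psi$ and $\psi'$ satisfy \eqref{cone} for the two operators. The left side of \eqref{two} has modulus at most $|I|$. By Lemma \ref{lm:reg} and \eqref{cone}, the field $Y=\bar\psi\,\Pi'\psi'+\overline{\Pi\psi}\,\psi'$ satisfies
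$$
\|Y\|_{C^{1/2}(D(x,2\delta))}\le C|\psi(x)\psi'(x)|,\qquad|\ve\cdot Y(x)|\ge2\e|\psi(x)\psi'(x)| .
$$
For the second bound, note that $\ve\cdot Y/(\bar\psi\psi')$ has real part at least $2\e$ at $x$. Now \eqref{dipole} gives \eqref{hyp} with $\gamma=|I|/(\mu\delta\e)$. Hence
\be\label{Zbound}
\E[Z_{x,\ve,\e}\,|\,\cF_K]\le\frac{C|I|}{\mu\e^3q_K}\qquad\mbox{if }2^{-K}\le\delta^6 .
\ee

Next we bound the current from below by the circulation argument of \cite{EH1}. Tile the plane by squares $Q$ of side $r_1/2$, and put
$$
\phi_Q=\max_{S\subset Q}\frac1{|\partial S|}\Big|\int_SB_\om\Big|,
$$
where $S$ runs over axis-parallel squares. Let $y\in Q$ be a peak. On $Q$ we have $j/|\psi_y|^2=\nabla\arg\psi_y-A$, so the circulation of the velocity around $S$ is $-\int_SB_\om$. If $\phi_Q\ge2\e$, then one component of the velocity has modulus at least $2\e$ somewhere in $Q$. It has modulus at least $\e$ at a point of a fixed $c\e^2$-net of $Q$. Therefore
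\be\label{net}
w(y)^2\le4\sum_{x,\ve}Z_{x,\ve,\e}\qquad\mbox{if }\phi_Q\ge2\e .
\ee
The sum runs over the net and over $\ve\in\{\pm\ve_1,\pm\ve_2\}$, and it has at most $C\e^{-4}$ terms. If $B_\om\ge b_0$, then $\phi_Q\ge b_0r_1/8$, and we can fix $\e$ and $K$. In this case \eqref{peak}, \eqref{Zbound} and \eqref{net} give the bound $C\mu^{-1}|I|L^2$.

In general we must estimate the probability that $\phi_Q$ is small. For large $k$, choose $c4^k$ disjoint squares $S\subset Q$, each containing the support of one function $u_\alpha$ of scale $k$. Condition on all other couplings. Then, independently for these squares, $|\int_SB_\om|\ge c_0\mu q_k$ with probability at least $v_0/8$. Hence $\P(\phi_Q<c_0\mu q_k)\le Ce^{-c4^k}$, and consequently
\be\label{small}
\P(\phi_Q<\e)\le C_p(\e/\mu)^p\qquad\mbox{for every }p>0 .
\ee

Let $\e_n=2^{-n}$ for $n\ge0$. Choose $K_n\le C(n+1)$ so that \eqref{Zbound} applies with $\e=\e_n$, and so that the scales above $K_n$ contribute at most $\e_n$ to $\|B_\om\|_\infty$. Let ${\cal A}_0$ be the whole probability space. For $n\ge1$, let ${\cal A}_n\in\cF_{K_n}$ be the event that $\phi_Q$, computed without the scales above $K_n$, is less than $5\e_n$. Then
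$$
\{\phi_Q<4\e_n\}\subset{\cal A}_n\subset\{\phi_Q<6\e_n\},\qquad n\ge1 .
$$
We apply \eqref{net} with the least $n$ for which $\phi_Q\ge2\e_n$. This $n$ exists almost surely, and ${\cal A}_n$ occurs. By \eqref{Zbound} and \eqref{small}, the term of \eqref{peak} that belongs to $Q$ has expectation at most
$$
C\mu^{-1}|I|\sum_{n\ge0}2^{Cn}\,\P({\cal A}_n)\le C\mu^{-C}|I| .
$$
Summing over the $CL^2$ tiles completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cantor}]
Define $y$ by $(y-x)^\perp=\delta\ve$. For $k>K$, consider two \emph{pools}: the active indices $(k,z)$ with $|z-x|\le2^{-k/2}$, and those with $|z-y|\le2^{-k/2}$. If $\delta_*$ is small, then $K$ is large and the pools are disjoint. We call a pool with $M$ elements \emph{balanced} if
\be\label{bal}
M\ge v_02^k/8\qquad\mbox{and}\qquad\Big|\sum\tau_\alpha\Big|\le2^{-k/4}M .
\ee
Let ${\cal U}_k$ be the event that one of the pools of scale $k$ is not balanced. Hoeffding's inequality gives $\P({\cal U}_k)\le C\exp(-c2^{k/2})$. Put $\cG_K=\bigcap_{k>K}{\cal U}_k^c$. We will show that
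\be\label{goal}
\E[Z{\bf 1}_{\cG_K}\,|\,\cF_K]\le6\gamma/q_K .
\ee
This suffices. Indeed, $1\le{\bf 1}_{\cG_K}+\sum_{k>K}{\bf 1}_{{\cal U}_k}{\bf 1}_{\cG_k}$ almost surely, by the Borel--Cantelli lemma. The event ${\cal U}_k$ belongs to $\cF_k$ and is independent of $\cF_K$. We can thus apply \eqref{goal} for every $k\ge K$ and use $\sum_k\P({\cal U}_k)/q_k\le C$.

To prove \eqref{goal}, we condition on $\cF_K$ and on all $\bar\om_\alpha$ and $w_\alpha$. We may assume that every pool satisfies the first condition in \eqref{bal}.

\smallskip
{\it Step 1: sets with prescribed flux.} Let $g_n=q_K2^{-n}(1+1/n)$ for $n\ge1$. From the pools at $x$ we build disjoint sets $S_n^x$ whose total flux is exactly $g_n$. Put each pool in a uniformly random order and start with empty sets. The \emph{deficit} of $S_n^x$ is $g_n$ minus its current flux. For $k=K+1,K+2,\dots$, and for $n=1,2,\dots$ in turn, add the next unused element of the pool of scale $k$ to $S_n^x$ as long as its deficit exceeds $q_k$.

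The deficits remain positive, and after scale $k$ they are at most $q_k$. At scale $k$, each set therefore takes at most $q_{k-1}/(c_0q_k)\le C$ elements. Only the sets with $g_n>q_k$ take any, and there are at most $Ck$ of them. So at most $Ck$ elements are drawn, and the pool is not exhausted. The deficits tend to zero, as required. The set $S_n^x$ uses only scales $k\ge k_n$, where
$$
k_n=\min\{k:q_k<g_n\}\ge K+cn .
$$
We construct sets $S_n^y$ in the same way from the pools at $y$.

\smallskip
{\it Step 2: a dominating measure.} Let $d=(d_n)$ be independent fair signs. Prescribe $\tau_\alpha=d_n$ on $S_n^x$ and $\tau_\alpha=-d_n$ on $S_n^y$, and let all other signs be independent and fair. Let ${\bf Q}$ be the resulting law of the signs on the scales above $K$. We claim that
\be\label{dom}
{\bf Q}\ge\tfrac12{\bf 1}_{\cG_K}\P .
\ee
By the monotone class theorem, it suffices to consider finitely many scales. For fixed $d$, the density of ${\bf Q}$ at a configuration $\tau$ is then the expectation, over the random orders, of
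$$
\prod_{\alpha\ {\rm drawn}}2\cdot{\bf 1}(\tau_\alpha\mbox{ has the prescribed value}).
$$
Suppose that all pools are balanced for $\tau$. At each draw on scale $k$, the prescribed sign is determined by the earlier draws, and the new element is uniform among the unused ones. The new factor therefore has conditional expectation at least $1-2^{-k/4}-Ck/M\ge1-2^{1-k/4}$. So the product becomes a submartingale when each factor is divided by this number. It follows that the density is at least
$$
\prod_{k>K}\big(1-2^{1-k/4}\big)^{Ck}\ge\tfrac12 ,
$$
which proves \eqref{dom}. It remains to show that the average of $Z$ over $d$ is at most $3\gamma/q_K$ when the sets and all other signs are fixed.

\smallskip
{\it Step 3: the vector potential.} Put $b_n^x=\sum_{\alpha\in S_n^x}w_\alpha u_\alpha$, and define $b_n^y$ similarly. The field is a fixed function plus $\mu\sum_nd_n(b_n^x-b_n^y)$. Both $b_n^x$ and $b_n^y$ have integral $g_n$, $L^1$ norm at most $Cg_n$, and supremum norm at most $C\sigma_{k_n}$. They are supported within distance $C2^{-k_n/2}$ of $x$ and $y$, respectively. Define $a_n$ by
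\begin{gather*}
\int a_n\cdot Y=\frac1{g_n}\iint b_n^x(x')\,b_n^y(y')\,\Gamma_{x'y'}(Y)\,\rd x'\rd y',\\
\Gamma_{x'y'}(Y)=\int_0^1Y\big(x'+\xi(y'-x')\big)\cdot(y'-x')^\perp\,\rd\xi .
\end{gather*}
Testing with $Y=\nabla^\perp\phi$ shows that $\nabla\times a_n=b_n^x-b_n^y$. Integrating first over $x'$ when $\xi\le1/2$, and first over $y'$ otherwise, we find $|\int a_n\cdot Y|\le C\sigma_{k_n}\|Y\|_1$. Hence $\sum_n\|a_n\|_\infty\le C\sigma_K\le1/2$. All $a_n$ are supported in $D(x,2\delta)$. If $\|Y\|_{C^{1/2}}\le1$, then
\be\label{an}
\int a_n\cdot Y=g_n\big(\Gamma_{xy}(Y)+O(2^{-k_n/4})\big),\qquad\Gamma_{xy}(Y)=\delta\,\ve\cdot Y(x)+O(\delta^{3/2}).
\ee

\smallskip
{\it Step 4: averaging.} Put $t(d)=\sum d_ng_n$ and $t^0(d)=q_K\sum d_n2^{-n}$. If $d$ and $d'$ first differ at the index $n$, then
\be\label{gap}
|t(d)-t(d')|\ge|t^0(d)-t^0(d')|+\frac{q_K2^{1-n}}{n(n+1)} .
\ee
The variable $t^0$ is uniform on $[-q_K,q_K]$. By \eqref{gap}, $t$ therefore has a density bounded by $1/(2q_K)$. The last term in \eqref{gap} gives
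$$
\sum_{l\ge n}g_l2^{-k_l/4}\le Cn^22^{-k_n/4}|t(d)-t(d')|\le C\delta^{3/2}|t(d)-t(d')| .
$$
By \eqref{an}, $\sum_l(d_l-d'_l)a_l$ is thus a dipole of strength $t(d)-t(d')$, for a suitable constant $C_1$.

Let $Z^*=\sup_dZ(d)$, which we may assume to be positive, and choose $d'$ with $Z(d')\ge Z^*/2$. By \eqref{hyp},
$$
Z(d)\le\min\Big\{Z^*,\ \frac{2\gamma^2}{Z^*|t(d)-t(d')|^2}\Big\}.
$$
As a function of $t(d)$, the right side has Lebesgue integral $4\sqrt2\,\gamma$. The average of $Z$ is therefore at most $3\gamma/q_K$, which proves \eqref{goal}.
\end{proof}

\appendix
\section{Regularity and reflection}

By the diamagnetic inequality, the heat kernel of $H_L$ at time one is bounded by a constant. The kernel of $P=\chi_I(H_L)$ therefore satisfies
\be\label{weyl}
P(x,x)\le C,\qquad\Tr P\le CL^2 .
\ee
In particular, eigenfunctions are bounded.

\begin{lemma}\label{lm:reg}
Let $t\le1$ and suppose that $|B|\le K$ on $D=D(x,2t)$. Let $\psi\in H^1(D)$ satisfy $M:=\sup_D\big(|\psi|+t^2|\Pi^2\psi|\big)<\infty$. Then $\psi$ and $\Pi\psi$ belong to $W^{1,4}_{\rm loc}(D)$, and $|\Pi\psi|\le C_KM/t$ on $D(x,t)$. If in addition $|A|\le K$ on $D$, then $\psi$ and $\Pi\psi$ have $C^{1/2}(D(x,t))$ norm at most $C_{K,t}M$.
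\end{lemma}

\begin{proof}
By scaling we may take $t=1$. Let $\phi$ be the logarithmic potential with $\Delta\phi=B{\bf 1}_D$. The field $A'=\nabla^\perp\phi$ is divergence free and bounded in $W^{1,4}(D)$. We have $A-A'=\nabla\chi$ with $\chi$ Lipschitz, and $\tilde\psi=e^{-i\chi}\psi$ satisfies
$$
-\Delta\tilde\psi+2iA'\cdot\nabla\tilde\psi+|A'|^2\tilde\psi=e^{-i\chi}\Pi^2\psi .
$$
Caccioppoli's inequality, followed by the interior $W^{2,2}$ and $W^{2,4}$ estimates for the Laplacian \cite[Ch.~9]{GT}, bounds $\tilde\psi$ in $W^{2,4}$ on any smaller disc by a constant times $M$. Since $\Pi\psi=e^{i\chi}(p-A')\tilde\psi$ and $W^{1,4}\subset C^{1/2}$, the assertions follow.
\end{proof}

To justify the reflection in Section \ref{sec:wegner}, choose $A$ continuous on $\Lambda$, as in the proof above. Pull it back as a one-form under $x\mapsto\hat x$. Its tangential component is continuous across the lines of reflection, so its curl is $\pm B(\hat x)$. The odd extension of $\psi\in H^1_0(\Lambda)$ lies in $H^1_{\rm loc}(\R^2)$. For a test function on $\R^2$, the signed sum of its reflections restricts to an element of $H_0^1(\Lambda)$. Testing with this sum shows that, for $\psi$ in the domain of $H_L$, the function $(\Pi^2+V)\psi$ on $\R^2$ is the odd extension of $H_L\psi$.

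\end{document}
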